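\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\kk{\Bbbk}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\HH{\mathcal{H}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\J{\mathcal{J}}
\def\SS{\mathcal{S}}
\def\RR{\mathcal{R}}
\def\Hdif{\mathcal{H}^{\mathrm{dif}}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-commutative Hopf algebras of formal diffeomorphisms\\ in several variables}
\author{Claude}
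\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fa\`a di Bruno Hopf algebra in one variable has a non-commutative version, due to Brouder, Frabetti and Krattenthaler, which is a free algebra on the coefficients of a series. We determine how much of this non-commutativity survives in $d$ variables. We consider all graded connected Hopf algebras whose Abelianisation is the Fa\`a di Bruno algebra in $d$ variables, and to which the action on power series extends. The extension is only assumed to be linear. In characteristic zero, we prove that none of them is larger, in any degree, than the Hopf algebra $\HH_d$ generated by the coefficients of $d$ commuting series. In particular, a free one exists only for $d=1$. The algebra $\HH_d$ is Koszul dual to an algebra of polyvector fields, and we give a basis, the Hilbert series and a Lagrange formula for the antipode. Then we show that the pre-Lie algebra of polynomial vector fields underlies a brace algebra only in dimension one. In contrast, the Connes--Kreimer Hopf algebra has a free non-commutative version on non-planar trees, with co-product linear on one side. Finally, for $d\ge3$, we show that no free version exists over the integers, even if the action on series is given up.
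\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Renormalization changes the coupling constants of a quantum field theory by a formal diffeomorphism. In the Hopf-algebraic description initiated by A.~Connes and D.~Kreimer \cite{CK}, this change is encoded by the Fa\`a di Bruno Hopf algebra, the co-ordinate ring of the group of formal diffeomorphisms. Motivated by matrix-valued amplitudes, Ch.~Brouder, A.~Frabetti and Ch.~Krattenthaler \cite{BFK} found that, for one variable, the co-product stays co-associative on the free algebra generated by the coefficients. The existence of this Hopf algebra $\Hdif$ is surprising, since series with non-commutative coefficients do not form a group under composition. It has been explained by means of operads \cite{vdL}, of brace algebras \cite{BFM}, and of loops \cite{FS}.

These explanations concern one variable, whereas a theory with several couplings or masses needs several. The last section of \cite{BFK} sketches a version in two variables, again on a free algebra, but its co-product is not co-associative (see Remark~\ref{naive}). M.~Anshelevich, E.~G.~Effros and M.~Popa \cite{AEP} obtain a free Hopf algebra by making the variables non-commutative as well. This requires more generators and describes a different group. The question remains whether a better formula exists for the original group.

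To make the question precise, let us call a graded connected Hopf algebra a \emph{lift} if its Abelianisation is the Fa\`a di Bruno algebra in $d$ variables. Over $\Q$, free lifts exist for every $d$, by a construction of B.~Enriquez \cite{Enr} which rests on the quantization of Lie bi-algebras \cite{EK}. However, a renormalization Hopf algebra has a further property: its co-product is linear on one side, and so it co-acts on series. By the work of J.-L.~Loday and M.~Ronco \cite{LR}, a free lift with such a co-product amounts to a brace structure on the pre-Lie algebra of vector fields. The problem of deciding which pre-Lie algebras have a brace structure was raised by Y.~Li, Q.~Mo and X.~Zhao \cite{LMZ}.

One obvious way to get a lift which co-acts is to impose that the $d$ generating series commute with each other. This is an instance of the universal co-acting bi-algebras of Yu.~I.~Manin \cite{Manin} and D.~Tambara \cite{Tambara}. It gives a Hopf algebra $\HH_d$, with $\HH_1=\Hdif$. Our main result, Theorem~\ref{main}, says that one cannot do better:
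\begin{quote}
\emph{In characteristic zero, let $H$ be a lift which co-acts linearly on series. Then the graded algebra associated to the augmentation ideal of $H$ is a quotient of $\HH_d$.}
\end{quote}
We do not assume that the co-action respects the product of series, nor that it is given by any particular kind of formula. The theorem gives the exact maximal size of such a lift in every degree. It also explains why dimension one is special. The unavoidable relations are indexed by bivector fields, and a line has none.

The proof has three steps. We first show that, for $d\ge2$, the dual of $H$ must act by differential operators. We then show that the orders and symbols of these operators are forced. Finally, we compute the symbol of one commutator in two ways. The cubic expression which appears in this last step is akin to the one in V.~G.~Drinfeld's relations for Yangians \cite{Dr}. We analyse it by taking second differences of vector fields, a device familiar from their representation theory, cf.~\cite{BiFu}.

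The plan is the following. Section~\ref{lifts} contains the definitions. In Section~\ref{Hd}, we construct $\HH_d$ and find a basis, the Hilbert series and the antipode.

Section~\ref{actions} treats the first two steps of the proof, for arbitrary connected Hopf algebras whose primitive elements are vector fields. The main theorem follows in Section~\ref{maximal}.

In Section~\ref{brace}, we answer the question of \cite{LMZ} for the two basic families of pre-Lie algebras. The answer is negative for vector fields in dimension at least two, and positive for rooted trees.

In Section~\ref{integers}, we drop the co-action. We show that, for $d\ge3$, a free lift cannot have integer coefficients, and we state the questions which we leave open.

\section{Lifts of the Fa\`a di Bruno Hopf algebra}\label{lifts}

This section fixes the notation and describes the class of Hopf algebras to be studied. The ground field is denoted by $\kk$. The definitions also make sense over $\Z$.

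\subsection{Group of formal diffeomorphisms}

Let $R=\kk[x_1,\dots,x_d]$, let $\m=(x_1,\dots,x_d)$, and let $L=\Der R$ be the Lie algebra of polynomial vector fields. We use multi-indices $\alpha\in\N^d$, with unit vectors $\epsilon_1,\dots,\epsilon_d$, and we write $[x^\beta]F$ for the coefficient of $x^\beta$ in $F$.

Let $G_d$ be the group of formal diffeomorphisms in $d$ variables which are tangent to the identity. Its co-ordinate ring $\kk[G_d]$ is the polynomial ring in variables $a^i_\alpha$ of degree $|\alpha|-1$, where $1\le i\le d$ and $|\alpha|\ge2$. In terms of the generating series
\begin{equation}\label{series}
A^i=x_i+\sum_{|\alpha|\ge2}a^i_\alpha\,x^\alpha,
\qquad A^\alpha=(A^1)^{\alpha_1}\cdots(A^d)^{\alpha_d},
\end{equation}
the co-product dual to composition is
\begin{equation}\label{coproduct}
\Delta A^i=1\otimes A^i+\sum_{|\alpha|\ge2}a^i_\alpha\otimes A^\alpha .
\end{equation}
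The functions $[x^\beta]A^\alpha$ are the matrix coefficients of the action of $G_d$ on series. The primitive elements of the graded dual of $\kk[G_d]$ form the Lie algebra $\m^2L$, a functional $z$ being identified with the vector field $\sum_i z(A^i)\partial_i$.

\subsection{Lifts and their co-action on series}

\begin{definition}\label{deflift}
A \emph{lift} of $\kk[G_d]$ is a graded connected Hopf algebra $H$, together with an isomorphism of graded Hopf algebras from its Abelianisation onto $\kk[G_d]$. A lift is generated by any homogeneous pre-images of the $a^i_\alpha$, which we denote by the same letters.
\begin{enumerate}
\item The lift is \emph{free} if $H$ is a free associative algebra.
\item It is \emph{linear} if the pre-images can be chosen so that their span $\V$ satisfies $\Delta\V\subset\V\otimes H+1\otimes\V$.
\item It \emph{co-acts on series} if, for some $s,e\ge1$, there are elements $c_{\alpha i}^{\beta j}\in H$ of degree $|\beta|-|\alpha|$, where $|\alpha|,|\beta|\ge s$ and $1\le i,j\le e$, which are mapped to $\delta_{ij}[x^\beta]A^\alpha$ in $\kk[G_d]$ and satisfy
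\begin{equation}\label{matrix}
\Delta c_{\alpha i}^{\beta j}=\sum_{\gamma,l}c_{\alpha i}^{\gamma l}\otimes c_{\gamma l}^{\beta j}.
\end{equation}
\end{enumerate}
\end{definition}

The third condition says that the representation of $G_d$ on $e$ copies of the series of order at least $s$ extends to $H$. It does not involve the product of series. The Hopf algebra $\Hdif$ is a free linear lift of $\kk[G_1]$.

\begin{lemma}
A linear lift co-acts on series.
\end{lemma}

\begin{proof}
Write $\Delta a^j_\beta=1\otimes a^j_\beta+\sum_{\alpha,i} a^i_\alpha\otimes c_{\alpha i}^{\beta j}$. Since $1$ and the $a^i_\alpha$ are linearly independent, this defines the elements $c_{\alpha i}^{\beta j}$, and co-associativity gives \eqref{matrix}. Their images in $\kk[G_d]$ are read off from \eqref{coproduct}. Thus the third condition holds with $s=2$ and $e=d$.
\end{proof}

\begin{remark}\label{naive}
Up to the order of the tensor factors, the co-product proposed in \cite[Section~6]{BFK} is \eqref{coproduct} on a free algebra, for two series $A,B$ in $x,y$ which preserve the co-ordinate axes. Let $a$ be the coefficient of $x^2y$ in $A$. The coefficient of $a\otimes a$ in the first two tensor factors of $(\id\otimes\Delta)\Delta A$ is $A^2BAB+A^3B^2$. In $(\Delta\otimes\id)\Delta A$ it is $2A^3B^2$. The difference $A^2(BA-AB)B$ is not zero, so this co-product is not co-associative.
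\end{remark}

\section{Hopf algebra of commuting series}\label{Hd}

The preceding remark suggests imposing the relation $AB=BA$. We now describe the Hopf algebra obtained in this way. It is defined over $\Z$, and we use the same name after extension of scalars.

\subsection{Generators, relations and co-product}

\begin{definition}
Let $\HH_d$ be the associative algebra generated by the $a^i_\alpha$, subject to $A^iA^j=A^jA^i$, where the variables $x_i$ are central. Explicitly, the relations are
\begin{equation}\label{relations}
r^{ij}_\gamma:=\sum_{\alpha+\beta=\gamma}\big(a^i_\alpha a^j_\beta-a^j_\beta a^i_\alpha\big)=0,
\qquad i<j,\quad|\gamma|\ge4 .
\end{equation}
\end{definition}

For instance, let $d=2$, and denote the coefficients of $x^my^n$ in the two series by $a_{mn}$ and $b_{mn}$. There are five relations of degree $2$, beginning with
\[
[a_{20},b_{20}]=0,\quad [a_{20},b_{11}]+[a_{11},b_{20}]=0,\quad
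[a_{20},b_{02}]+[a_{11},b_{11}]+[a_{02},b_{20}]=0 .
\]

\begin{proposition}
Formula \eqref{coproduct} makes $\HH_d$ a linear lift of $\Z[G_d]$.
\end{proposition}

\begin{proof}
Since the $A^i$ commute, the substitution $\theta:\sum h_\alpha x^\alpha\mapsto\sum h_\alpha\otimes A^\alpha$ is a ring homomorphism from $\HH_d[[x]]$ to $(\HH_d\otimes\HH_d)[[x]]$. Hence the series $\Delta A^i=\theta(A^i)$ commute, so $\Delta$ is well defined, and $\Delta(A^\alpha)=\theta(A^\alpha)$. For $c_{\alpha\beta}=[x^\beta]A^\alpha$, this reads $\Delta c_{\alpha\beta}=\sum_\gamma c_{\alpha\gamma}\otimes c_{\gamma\beta}$. The generators are among the $c_{\alpha\beta}$, so $\Delta$ is co-associative. The co-unit is $\varepsilon(A^i)=x_i$, and a graded connected bi-algebra has an antipode. The relations \eqref{relations} vanish in the Abelianisation, which is therefore $\Z[G_d]$.
\end{proof}

\subsection{Basis and relation with polyvector fields}

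Let $\Lambda$ be the algebra of polyvector fields generated by $\m^2L$ under the wedge product. Thus $\Lambda^0=\kk$ and $\Lambda^p=\m^{2p}\otimes\bigwedge^p\kk^d$ for $p\ge1$.

We call a product $a^i_\alpha a^j_\beta$ \emph{forbidden} if $i<j$, if $|\alpha|=2$, and if every variable in $x^\alpha$ has index at most that of every variable in $x^\beta$.

\begin{theorem}\label{basis}
The words in the $a^i_\alpha$ without a forbidden pair of consecutive letters form a $\Z$-basis of $\HH_d$. Over a field, $\HH_d$ is a Koszul algebra whose dual is $\Lambda$. Its Hilbert series $h_d(t)$ is given by
\begin{equation}\label{hilbert}
\frac1{h_d(t)}=1+\sum_{p=1}^d(-1)^p\binom dp\sum_{n\ge2p}\binom{n+d-1}{d-1}t^{n-p}.
\end{equation}
\end{theorem}

\begin{proof}
Order the generators $a^i_\alpha$ first by $i$, then by $|\alpha|$, and then lexicographically by the weakly increasing word of variables in $x^\alpha$. Each relation $r^{ij}_\gamma$ contains exactly one forbidden pair. It has coefficient $1$ and is the lexicographically smallest word of the relation. There are finitely many words of each degree, so rewriting the forbidden pairs terminates. Hence the words without forbidden pairs span $\HH_d$ over $\Z$.

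Call a word a \emph{chain} if all its pairs of consecutive letters are forbidden. The assignment
\[
a^{i_1}_{\alpha^{(1)}}\cdots a^{i_p}_{\alpha^{(p)}}\longmapsto
x^{\alpha^{(1)}+\dots+\alpha^{(p)}}\,\partial_{i_1}\wedge\dots\wedge\partial_{i_p}
\]
is a bijection from the chains of length $p$ onto the monomial basis of $\Lambda^p$. Its inverse cuts the weakly increasing word of variables into $p-1$ pieces of length two and a remainder.

Now work over a field, in a fixed degree. Let $\V$ be the span of the generators, which is dual to $\m^2L$, and let $\RR\subset\V\otimes\V$ be the span of the relations. Transposing the wedge product identifies $(\Lambda^2)^*$ with $\RR$, and embeds $(\Lambda^3)^*$ in $(\RR\otimes\V)\cap(\V\otimes\RR)$. The part of $\HH_d$ of length three therefore has dimension at least
\[
\dim\V^{\otimes3}-\dim(\RR\otimes\V)-\dim(\V\otimes\RR)+\dim\Lambda^3 .
\]
By inclusion and exclusion, this is the number of words of length three without forbidden pairs. So these words are independent, and all ambiguities of the rewriting are resolvable. The diamond lemma \cite{Berg} gives the basis over any field. Independence over $\Q$ gives it over $\Z$.

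An algebra with such a basis is Koszul, and its quadratic dual has a basis indexed by the chains \cite[Ch.~4]{PP}. This dual surjects onto $\Lambda$, so it equals $\Lambda$. Formula \eqref{hilbert} is the relation between the Hilbert series of a Koszul algebra and of its dual.
\end{proof}

For instance,
\[
h_2(t)=\frac{(1-t)^2}{1-8t+10t^2-4t^3}=1+6t+39t^2+256t^3+1682t^4+\cdots.
\]
In degrees $1$ to $4$, the commutative algebra on the same generators has dimensions $6,29,114,402$, and the free algebra has dimensions $6,44,322,2356$.

\subsection{Lagrange formula for the antipode}

Let $w=a^{i_1}_{\alpha^{(1)}}\cdots a^{i_k}_{\alpha^{(k)}}$ be a word. Given a planar rooted tree $T$ with $k$ vertices, number the vertices in depth-first order, starting from the root, and give vertex $l$ the colour $i_l$. Let $m_c^{(l)}$ be the number of children of colour $c$ of vertex $l$. We set
\[
\lambda(w)=\sum_T\ \prod_{l=1}^k\prod_{c=1}^d\binom{\alpha^{(l)}_c}{m^{(l)}_c},
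\]
where the sum is over the trees in which the children of each vertex have weakly increasing colours from left to right.

\begin{proposition}
The antipode of $\HH_d$ is given by $S a^i_\gamma=\sum_w(-1)^{k}\lambda(w)\,w$. The sum is over the words of all lengths $k\ge1$ with $i_1=i$ and
$\alpha^{(1)}+\dots+\alpha^{(k)}=\gamma+\epsilon_{i_2}+\dots+\epsilon_{i_k}$.
\end{proposition}

\begin{proof}
Write $S(A^i)=x_i+Y^i$. These series commute, so $S(A^\alpha)=\prod_c(x_c+Y^c)^{\alpha_c}$. The antipode identity for \eqref{coproduct} becomes
\[
Y^i=-\sum_{|\alpha|\ge2}a^i_\alpha\sum_{m\in\N^d}\ \prod_{c=1}^d\binom{\alpha_c}{m_c}\,
x^{\alpha-m}\,(Y^1)^{m_1}\cdots(Y^d)^{m_d}.
\]
Iterating this equation produces the sum over trees.
\end{proof}

For $d=1$, this is the Lagrange formula of \cite{BFK}. The expansion over trees follows \cite{AEP,NT}.

\section{Actions of connected Hopf algebras on polynomials}\label{actions}

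We now pass to the dual side, where no grading is needed. In this section, $\kk$ has characteristic zero and $d\ge2$. We fix the following data:
\begin{itemize}
\item a Lie algebra $\g$ with $\m^rL\subset\g\subset L$, for some $r\ge2$;
\item a connected Hopf algebra $\U$ whose Lie algebra of primitive elements is $\g$;
\item a left $\U$-module $W=\m^s\otimes E$, where $s\ge0$ and $0<\dim E<\infty$, on which each $z\in\g$ acts as $z\otimes\id$.
\end{itemize}

We recall the standard facts on the co-radical filtration. Let $D_n:\U\to\U^{\otimes n}$ be the iterated co-product followed by $(\id-\varepsilon)^{\otimes n}$, and let $\U_n=\ker D_{n+1}$. Connectedness means that $\U=\bigcup_n\U_n$. The map $D_n$ induces an injection
\begin{equation}\label{Dn}
\U_n/\U_{n-1}\longrightarrow\g^{\otimes n},
\end{equation}
which commutes with the adjoint action of $\g$. For $z_1,\dots,z_n\in\g$, the product $z_1\cdots z_n$ lies in $\U_n$, and its image is the sum of the $n!$ permutations of $z_1\otimes\dots\otimes z_n$.

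\subsection{Differential operators}

Let $\pi=x_1\cdots x_d$, and let $\mathcal D$ be the algebra of differential operators with coefficients in $R[\pi^{-1}]$.

\begin{lemma}\label{local}
For each $u\in\U$, there is a unique $\rho(u)\in\mathcal D\otimes\End E$ which agrees with the action of $u$ on $\pi^NR\otimes E$ for $N$ large. The map $\rho$ is an algebra homomorphism.
\end{lemma}

\begin{proof}
Let $T\in\End W$ be the action of $u$. Fix an index $i$ and choose $l\ne i$. Put $e=x_i^r\partial_l$ and $e'=x_ie$, which belong to $\g$. Their adjoint actions lower the homogeneity in $x_l$, so they are locally nilpotent on $L$ and on its tensor powers. By \eqref{Dn} and induction on $n$, they are locally nilpotent on $\U$. Hence $T$ is killed by a power of $\ad e$ and by a power of $\ad e'$.

For every $T'\in\End W$, we have
\[
[e',T']-x_i[e,T']=[x_i,T']\,e .
\]
The left and right compositions with $x_i$ and with $e$ all commute. It follows that $\big((\ad x_i)^MT\big)e^M=0$ for $M$ large. Since $\partial_l^M\m^s\supset\m^s$, the image of $e^M$ contains $x_i^{rM}W$. Thus $(\ad x_i)^MT$ vanishes on $x_i^{rM}W$.

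This holds for every $i$. So, for $N$ large, the operator $F\mapsto T(\pi^NF)$ on $R\otimes E$ is killed by a power of each $\ad x_i$. It is therefore a differential operator with polynomial coefficients, which proves existence.

A differential operator which vanishes on a non-zero ideal is zero, whence uniqueness. Finally, given $N$, an element of $\mathcal D$ maps $\pi^{N'}R$ into $\pi^NR$ for $N'$ large. Hence $\rho$ is multiplicative.
\end{proof}

\subsection{Equivariant maps with values in symbols}

Let $\Sigma^j$ be the space of symbols of order $j$ with rational coefficients. These are the homogeneous polynomials of degree $j$ in variables $p_1,\dots,p_d$ over $\kk(x_1,\dots,x_d)$, where $p_i$ is the symbol of $\partial_i$. The commutator with vector fields makes $\Sigma^j$ a $\g$-module. Multiplication of symbols gives a $\g$-module map $\mu_n:\g^{\otimes n}\to\Sigma^n$.

\begin{lemma}\label{key}
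Let $n\ge1$, let $P\subset\g^{\otimes n}$ be a $\g$-submodule, and let $\phi:P\to\Sigma^j$ be a $\g$-module map. If $j>n$, or if $j=n$ and $\mu_n(P)=0$, then $\phi=0$.
\end{lemma}

\begin{proof}
Suppose that $\phi\ne0$. Write $y=x_d$ and $x'=(x_1,\dots,x_{d-1})$. Let $R'=\kk[x']$, and let $\mathfrak b$ be the ideal $(x_1,\dots,x_{d-1})^r$ of $R'$. For $f\in\mathfrak b$, the vector fields
\[
e_f=f\,\partial_y,\qquad h_f=f\,y\,\partial_y
\]
belong to $\g$, and the $h_f$ commute with each other. We decompose $L=\bigoplus_{w\ge-1}L_w$, where
\[
L_{-1}=R'\partial_y,\qquad L_w=R'y^{w+1}\partial_y\oplus y^w\Der R'\quad(w\ge0).
\]
We also put $C=R'^{\otimes n}$, and we write $f^{(l)}$ for a copy of $f$ in the $l$-th factor.

\medskip\noindent
\emph{Step 1: a distinguished symbol in the image.}
The $e_f$ lower $w$ by one. Hence each element of $P$ is killed by all sufficiently long products of them. There is thus an $F\in P$ such that $\sigma=\phi(F)$ is non-zero and is killed by every $e_f$. Now
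\[
e_f\cdot\sigma=f\,\frac{\partial\sigma}{\partial y}-p_d\sum_{i<d}\frac{\partial f}{\partial x_i}\,\frac{\partial\sigma}{\partial p_i}.
\]
Comparing the equations for $f$ and for $x_if$, we get $\partial\sigma/\partial p_i=0$ for $i<d$, and then $\partial\sigma/\partial y=0$. So the symbols killed by all $e_f$ are those of the form $t(x')\,p_d^{\,j}$. On such a symbol, $h_f$ acts as multiplication by $-jf$.

\medskip\noindent
\emph{Step 2: reduction to the lowest weight.}
For $b\in R'$ and $\xi\in\Der R'$, we have
\[
[h_f,\,by^{w+1}\partial_y]=wf\,by^{w+1}\partial_y,\qquad
[h_f,\,y^w\xi]=wf\,y^w\xi-\xi(f)\,y^{w+1}\partial_y .
\]
Hence $L_{w_1}\otimes\dots\otimes L_{w_n}$ has a filtration of length at most $2^n$, independent of $f$, whose quotients are $C$-modules on which $h_f$ acts as multiplication by $\sum_lw_lf^{(l)}$.

Fix $f\ne0$ in $\mathfrak b$. With an indeterminate $\zeta$, define commuting elements $E_m$ of the enveloping algebra of $\g$ by
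\[
\sum_{m\ge0}E_m\zeta^m=\exp\Big(\sum_{a\ge1}(-1)^a\,h_{f^a}\,\frac{\zeta^a}{a}\Big),
\]
and put $E_m=0$ for $m<0$. For $q\ge0$, consider the determinant
\[
\Pi_q=\det\,(E_{j+a-b})_{0\le a,b\le q},
\]
as in Kronecker's criterion for the rationality of a series.

On $\sigma$, the generating series of the $E_m$ acts as $(1+f\zeta)^j$. The matrix is then triangular, and $\Pi_q\,\sigma=f^{j(q+1)}\sigma$.

On the quotients of $L_{w_1}\otimes\dots\otimes L_{w_n}$, the generating series acts as $\prod_l(1+f^{(l)}\zeta)^{-w_l}$. Suppose that fewer than $j$ of the $w_l$ are equal to $-1$, and that $q$ is at least the sum of the positive $w_l$. The product of this series with
\[
\sum_{b=0}^qQ_b\zeta^b:=\prod_{w_l>0}(1+f^{(l)}\zeta)^{w_l}
\]
is a polynomial of degree less than $j$. Therefore $\sum_bE_{j+a-b}Q_b=0$ for $0\le a\le q$. As $Q_0=1$, the determinant $\Pi_q$ acts as zero on these quotients. So $\Pi_q^{2^n}$ kills $L_{w_1}\otimes\dots\otimes L_{w_n}$.

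The tensor $F$ has finitely many components. For $q$ large, the element $F'=\Pi_q^{2^n}F$ of $P$ thus has only components in which at least $j$ of the $w_l$ are $-1$. On the other hand, $\phi(F')\neq0$. This is a contradiction if $j>n$. If $j=n$, it shows that $\phi$ is non-zero on
\[
P_0=P\cap L_{-1}^{\otimes n}.
\]

\medskip\noindent
\emph{Step 3: continuity along the diagonal.}
From now on, $j=n$ and $\mu_n(P)=0$. Identify $L_{-1}^{\otimes n}$ with the polynomial ring $C$. Let $\delta:C\to R'$ be the restriction to the diagonal, and let $\J$ be its kernel. The hypothesis on $\mu_n$ gives $P_0\subset\J$. The $e_f$ kill $P_0$, so on $P_0$ we can write $\phi=\phi_0\,p_d^{\,n}$, with $\phi_0:P_0\to\kk(x')$.

For $f\in\mathfrak b$ and $\xi\in\mathfrak b\Der R'$, put $M_f=\sum_lf^{(l)}$ and $X_\xi=\sum_l\xi^{(l)}$. On $C$, the elements $-h_f$ and $\xi$ of $\g$ act as $M_f$ and $X_\xi$. So these operators preserve $P_0$, and
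\begin{equation}\label{MX}
\phi_0(M_fF)=nf\,\phi_0(F),\qquad\phi_0(X_\xi F)=\xi\big(\phi_0(F)\big)\qquad(F\in P_0).
\end{equation}

Let $\SS\subset C$ be the sub-algebra generated by the $M_{f^a}$, where $1\le a\le n$ and $f$ runs over the monomials $x_i^r$ and $x_i^{r+1}$ with $i<d$. It is Noetherian. By Newton's identities, these $f^{(l)}$ are integral over $\SS$, so $C$ is a finite $\SS$-module. By \eqref{MX}, $P_0$ is an $\SS$-submodule, and $\phi_0$ vanishes on $\mathfrak aP_0$, where $\mathfrak a=\SS\cap\J$.

The ideal $\mathfrak a$ contains the elements $n^{a-1}M_{f^a}-M_f^{\,a}$. At a common zero of these elements over $\bar\kk$, the numbers $f^{(1)},\dots,f^{(n)}$ have the same first $n$ power sums as $n$ copies of their mean. Hence they are all equal. Since $x\mapsto(x^r,x^{r+1})$ is injective, this zero lies on the diagonal. By the Nullstellensatz, $\mathfrak aC$ contains a power of $\J$. By the Artin--Rees lemma, $P_0\cap\mathfrak a^NC\subset\mathfrak aP_0$ for $N$ large. Thus $\phi_0$ vanishes on $P_0\cap\J^m$ for $m$ large.

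\medskip\noindent
\emph{Step 4: an Euler field transversal to the diagonal.}
Let $m$ be the largest integer such that $\phi_0(P_0\cap\J^m)\ne0$. Since $P_0\subset\J$, we have $m\ge1$. Put $c=(x_1\cdots x_{d-1})^{2r}$. For $i<d$, put $f_i=x_i^r$ and $\xi_i=c\,\partial_i/(rx_i^{r-1})$, which lies in $\mathfrak b\Der R'$. Consider the derivation
\[
\Theta=\sum_{i<d}\big(nX_{f_i\xi_i}-M_{f_i}X_{\xi_i}\big)
=\sum_{i<d}\sum_{l=1}^n\big(nf_i^{(l)}-M_{f_i}\big)\,\xi_i^{(l)}
\]
of $C$. It preserves $P_0$, and \eqref{MX} gives $\phi_0\circ\Theta=0$.

The coefficients of $\Theta$ lie in $\J$. On the generators of $\J$, we find
\[
\Theta\big(x_i^{(l)}-x_i^{(l')}\big)\equiv
n\big(f_i^{(l)}-f_i^{(l')}\big)\,\xi_i(x_i)^{(l)}
\equiv M_c\,\big(x_i^{(l)}-x_i^{(l')}\big)\pmod{\J^2}.
\]
By the Leibniz rule, $\Theta F-mM_cF\in P_0\cap\J^{m+1}$ for all $F\in P_0\cap\J^m$. Applying $\phi_0$, we obtain $mnc\,\phi_0(F)=0$. This contradicts the choice of $m$.
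\end{proof}

\subsection{Order and symbol of the action}

\begin{theorem}\label{symbol}
For $u\in\U_n$, the operator $\rho(u)$ has order at most $n$, and its symbol of order $n$ is $\frac1{n!}\,\mu_n(D_nu)\otimes\id$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Suppose that $\rho(u)$ has order $j>n$. Let $M\subset\U_n$ be the submodule generated by $u$ under the adjoint action of $\g$. The operators in $\rho(M)$ have order at most $j$, and those in $\rho(\U_{n-1})$ have order less than $n$. By \eqref{Dn}, the symbol of order $j$ defines a non-zero $\g$-module map $D_n(M)\to\Sigma^j\otimes\End E$. One of its matrix entries contradicts Lemma~\ref{key}.

The symbol of order $n$ therefore defines a $\g$-module map on $D_n(\U_n)$. This module contains all symmetric tensors. They come from products of primitive elements, for which the formula is clear. The module is the direct sum of the symmetric tensors and of the submodule $P$ of its elements with zero symmetrisation. We have $\mu_n(P)=0$, so the symbol vanishes on $P$ by Lemma~\ref{key}.
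\end{proof}

\section{Maximality of the Hopf algebra of commuting series}\label{maximal}

Theorem~\ref{symbol} restricts the tensors which can occur as co-products in $\U$. We derive this restriction and then dualise it.

\subsection{Vanishing of bivector fields}

\begin{theorem}\label{bivector}
Let $\g$, $\U$ and $W$ be as in Section~\ref{actions}. If $u\in\U_2$ and $D_2u=\sum a\otimes b$, then the bivector field $\sum a\wedge b$ is zero.
\end{theorem}

\begin{proof}
Symmetric tensors belong to $D_2(\U_2)$ and give the zero bivector field. So it suffices to treat the $\g$-module $\mathcal N$ of antisymmetric tensors in $D_2(\U_2)$. Take $U=\sum a\otimes b$ and $V=\sum c\otimes e$ in $\mathcal N$. Write $U=D_2u$ and $V=D_2v$, with $u,v\in\U_2\cap\ker\varepsilon$, and put
\[
\tau(U,V)=\sum\,[a,c]\,b\,e\ \in\Sigma^3 .
\]

We first show that $\tau(U,V)=0$. The iterated co-product of $u$ is $\sum_iu_i+\sum_{i<j}U_{ij}$, where the subscripts indicate the tensor factors, and similarly for $v$. Elements in disjoint factors commute. Hence $D_4[u,v]=0$, and
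\begin{align*}
D_3[u,v]={}&[U_{12},V_{13}]+[U_{13},V_{12}]+[U_{12},V_{23}]+[U_{23},V_{12}]\\
&+[U_{13},V_{23}]+[U_{23},V_{13}].
\end{align*}
By antisymmetry, $\mu_3$ sends these six terms to $\tau,\tau,-\tau,-\tau,\tau,\tau$. By Theorem~\ref{symbol}, the symbol of order three of $\rho([u,v])$ is $\frac13\tau(U,V)\otimes\id$. On the other hand, $\mu_2U=\mu_2V=0$. The same theorem shows that $\rho(u)$ and $\rho(v)$ have order at most one. Their commutator has order at most two, so $\tau(U,V)=0$.

Now let $z\in\g$ and take $V=z\cdot U$. Writing $\sum a'\otimes b'$ for a second copy of $U$, we get
\[
0=\Phi(z):=\sum[a,[z,a']]\,b\,b'+\sum[a,a']\,b\,[z,b'].
\]
For $f\in R$, we have
\[
[a,[fz,a']]=f[a,[z,a']]+a(f)[z,a']-a'(f)[a,z]-a(a'(f))\,z .
\]
Choose $z\ne0$ in $\m^rL$, so that $fz$ and $f^2z$ are in $\g$. In the second difference of $\Phi$, the terms involving at most one derivative of $f$ cancel. What remains is
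\[
0=\Phi(f^2z)-2f\,\Phi(fz)+f^2\,\Phi(z)=-2\,z\,\Big(\sum a(f)\,b\Big)^2 .
\]
The ring of symbols is a domain, so $\sum a(f)\,b=0$. Taking $f=x_1,\dots,x_d$ gives $\sum a\wedge b=0$.
\end{proof}

\subsection{The largest lift}

\begin{theorem}\label{main}
Let $\kk$ have characteristic zero, and let $H$ be a lift of $\kk[G_d]$ which co-acts on series, for instance a linear lift. Let $I$ be its augmentation ideal. Then all coefficients of the commutators $A^iA^j-A^jA^i$ lie in $I^3$. Consequently:
\begin{enumerate}
\item the algebra $\gr H=\bigoplus_nI^n/I^{n+1}$ is a quotient of $\HH_d$;
\item the Hilbert series of $H$ is bounded coefficientwise by the series $h_d(t)$ of \eqref{hilbert}, and the bound is attained by $H=\HH_d$;
\item a free lift which co-acts on series exists if and only if $d=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $d=1$, there are no commutators and $\HH_1$ is free. Let $d\ge2$, and let $\U$ be the graded dual of $H$ with the opposite product. Its primitive elements are the functionals which vanish on $\kk+I^2$. They factor through $\kk[G_d]$ and form the Lie algebra $\g=\m^2L$. By \eqref{matrix}, the formula
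\[
u\cdot(x^\alpha\otimes\epsilon_i)=\sum_{\beta,j}u\big(c_{\alpha i}^{\beta j}\big)\,x^\beta\otimes\epsilon_j
\]
defines a left action of $\U$ on $\m^s\otimes\kk^e$. The sum is finite by homogeneity, and $\g$ acts by vector fields. Hence Theorem~\ref{bivector} applies.

The annihilator of $I^3$ is $\U_2$. If $u\in\U_2$ and $D_2u=\sum a\otimes b$, then $u(hh')=\sum a(h)b(h')$ for $h,h'\in I$. The coefficients of $A^iA^j-A^jA^i$ are the elements $r^{ij}_\gamma$ of \eqref{relations}. Therefore
\[
u(A^iA^j-A^jA^i)=\sum\,(a^ib^j-a^jb^i),
\]
where $a^i,b^i\in R$ are the components of the vector fields $a,b$. The right-hand side is a component of $\sum a\wedge b$, so it vanishes. Thus $r^{ij}_\gamma\in I^3$.

The classes of the $a^i_\alpha$ generate $\gr H$, and they satisfy \eqref{relations}. This proves the first statement. The second follows since $H$ and $\gr H$ have the same Hilbert series. For the third, note that the relations \eqref{relations} are non-trivial when $d\ge2$.
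\end{proof}

In \cite{BFK}, the algebra $\Hdif$ is embedded in a free Hopf algebra of planar binary trees. No such embedding is possible in several variables, whatever trees or graphs one uses.

\begin{corollary}
Let $d\ge2$ and $\operatorname{char}\kk=0$. A lift of $\kk[G_d]$ which co-acts on series is never a graded Hopf sub-algebra of a graded connected Hopf algebra which is free as an algebra.
\end{corollary}

\begin{proof}
Suppose that $H\subset F=T(Y)$ is such an inclusion. A graded connected Hopf algebra is a free module over any graded Hopf sub-algebra \cite{MM}. Hence $0\to F\otimes Y\to F\to\kk\to0$ is a free resolution of $\kk$ over $H$. So $\operatorname{Tor}^H_2(\kk,\kk)=0$, and $H$ is a free algebra. This contradicts Theorem~\ref{main}.
\end{proof}

\section{Relation with brace algebras and rooted trees}\label{brace}

In this section, $\kk$ has characteristic zero. We compare vector fields with rooted trees, using the following description of brace algebras \cite{LR}.

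Let $T^c(V)$ be the tensor co-algebra of a vector space $V$, with the deconcatenation co-product, and let $p:T^c(V)\to V$ be the projection. A brace structure on $V$ is equivalent to a product which makes $T^c(V)$ a Hopf algebra and satisfies $p(ww')=0$ whenever $w$ is a word of length at least two. The braces are $a\{w\}=p(aw)$ for $a\in V$, and they make $V$ a right $T^c(V)$-module. The underlying pre-Lie product is $a\triangleleft b=a\{b\}$. If $V$ is positively graded and of finite type, the graded dual of $T^c(V)$ is a free algebra on $V^*$ whose co-product is linear in the sense of Definition~\ref{deflift}.

\subsection{Pre-Lie algebras of vector fields}

For each $r\ge0$, the space $\m^rL$ is a pre-Lie algebra under $a\triangleleft b=\sum_ib(a^i)\,\partial_i$. For $d=1$, it has the brace structure
\[
a\{b_1\cdots b_n\}=\frac1{n!}\,\frac{\mathrm d^na}{\mathrm dx^n}\;b_1\cdots b_n ,
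\]
which for $r=2$ is dual to $\Hdif$, cf.~\cite{BFM}.

\begin{corollary}
For $d\ge2$ and $r\ge0$, the pre-Lie algebra $\m^rL$ does not underlie any brace algebra, graded or not. In particular, the morphism from the pre-Lie operad to the brace operad has no left inverse.
\end{corollary}

\begin{proof}
Suppose that $\g=\m^rL$ has a brace structure, and let $\U$ be $T^c(\g)$ with the opposite product. It is a connected Hopf algebra whose primitive elements are $\g$, with the usual bracket. It acts on the left on $\g=\m^r\otimes\kk^d$, and $b\in\g$ acts as $b\otimes\id$. Every tensor in $\g\otimes\g$ belongs to $D_2(\U_2)$. Since $x_1^r\partial_1\wedge x_1^r\partial_2\ne0$, this contradicts Theorem~\ref{bivector}. A left inverse on operads would give a brace structure to every pre-Lie algebra.
\end{proof}

\subsection{The Connes--Kreimer Hopf algebra}

The known non-commutative version of the Connes--Kreimer algebra, due to L.~Foissy \cite{Fo1} and R.~Holtkamp \cite{Ho}, is generated by planar trees. It thus has more generators than the commutative one. Although there is no natural brace structure on pre-Lie algebras, the extra generators can be avoided.

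We use a result of Foissy \cite[Section~2]{Fo3}. Let $Z$ be a positively graded set, finite in each degree. Then there is a graded connected Hopf algebra, free as an algebra and co-free as a co-algebra, whose Lie algebra of primitive elements is freely generated by $Z$. Its decomposable primitive elements are sums of brackets of primitive elements, so $Z$ is part of a set of free algebra generators.

\begin{theorem}
Let $V$ be a positively graded pre-Lie algebra of finite type, whose Lie algebra is freely generated by homogeneous elements. Then $V$ underlies a graded brace algebra.

In particular, the Connes--Kreimer Hopf algebra is the Abelianisation of a Hopf algebra which is freely generated by the non-planar rooted trees, and whose co-product is linear in the trunk.
\end{theorem}

\begin{proof}
Let $Z$ freely generate the Lie algebra $V$, and let $\U$ be the Hopf algebra just described. The sub-algebra generated by $Z$ is the enveloping algebra $U(V)$. Sending the other free generators to zero gives a graded algebra retraction $\U\to U(V)$.

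The space $\kk\mathbf 1\oplus V$ is a right $U(V)$-module, with $\mathbf 1\cdot b=b$ and $a\cdot b=a\triangleleft b$ for $a,b\in V$. Through the retraction, it becomes a right $\U$-module. Define $p:\U\to V$ by $p(1)=0$ and $p(u)=\mathbf 1\cdot u$ for $u\in\ker\varepsilon$. This map is the identity on the primitive elements. As $\U$ is co-free, $p$ induces an isomorphism of co-algebras $\U\cong T^c(V)$, under which it becomes the projection.

For $u\in\ker\varepsilon$, we have $p(uu')=p(u)\cdot u'$. This vanishes if $u$ is a word of length at least two, and it equals $a\triangleleft b$ if $u=a$ and $u'=b$ are in $V$. So we have the required brace structure.

The graded dual of $\U$ is freely generated by the functionals $u\mapsto\langle t,p(u)\rangle$, for $t$ in a basis of $V^*$. Its Abelianisation is the graded dual of $U(V)$. Now take for $V$ the free pre-Lie algebra on one generator, which is a free Lie algebra \cite{Fo2,Chap}. Then the dual of $U(V)$, with these generators, is the Connes--Kreimer algebra of rooted trees \cite{OG}.
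\end{proof}

\section{Free lifts without co-action}\label{integers}

For any Lie algebra $\g$ in characteristic zero, Enriquez \cite{Enr} defines a Hopf algebra structure on $T^c(\g)$ by universal Lie polynomials, such that the symmetric tensors form the enveloping algebra of $\g$. For $\g=\m^2L$, the graded dual is a free lift of $\Q[G_d]$. By Theorem~\ref{main}, it does not co-act on series if $d\ge2$. We now show that, for $d\ge3$, denominators are unavoidable in any such construction.

\begin{lemma}\label{norm}
Let $\kk$ have characteristic $2$, and suppose that $\kk[G_d]$ has a free lift. Let $\sigma\in G_d(\kk)$ be an involution, acting on $\kk[[x]]$. Let $z\in\m^2L$, and put $z'=\sigma z\sigma$. Then $[z,z']=w+\sigma w\sigma$ for some formal vector field $w$.
\end{lemma}

\begin{proof}
Let $H$ be the lift and $I$ its augmentation ideal. We compute in the convolution algebra of all linear functionals on $H$. There, $\sigma$ is a character, and the formal vector fields of order at least two are the functionals which vanish on $\kk+I^2$.

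As $H$ is free, there is a functional $u$ with $u(1)=0$ and $u(hh')=z(h)z'(h')$ for $h,h'\in I$. Conjugation by $\sigma$ is the transpose of an algebra automorphism of $H$ which preserves $I$. It exchanges $z$ and $z'$. So $u'=\sigma u\sigma$ satisfies $u'(hh')=z'(h)z(h')$. It follows that $w=u+u'-zz'$ vanishes on $\kk+I^2$. Finally,
\[
w+\sigma w\sigma=2(u+u')-zz'-z'z=[z,z'].\qedhere
\]
\end{proof}

\begin{theorem}\label{integral}
For $d\ge3$, the Hopf algebra of $G_d$ has no free lift over a field of characteristic $2$, and hence none over $\Z$.
\end{theorem}

\begin{proof}
The linear system
\[
f=x_3^2+x_3\,g,\qquad g=x_1^2+x_1x_2\,f
\]
has a unique solution in $\kk[[x]]$, because its determinant $1-x_1x_2x_3$ is invertible. Define $\sigma\in G_d(\kk)$ by
\[
\sigma(x_1)=x_1+x_2f,\qquad\sigma(x_3)=x_3+g,
\]
the other variables being fixed. In characteristic $2$, the pair $(f,g)$ also solves the system with each $x_i$ replaced by $\sigma(x_i)$. By uniqueness, $\sigma$ fixes $f$ and $g$. Hence $\sigma$ is an involution.

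Let $\mathfrak p=(x_1,x_2)$. Then $g\in\mathfrak p^2$ and $f\equiv x_3^2\pmod{\mathfrak p^2}$. Moreover, $\sigma$ preserves $\mathfrak p$ and is the identity modulo $\mathfrak p$. So every formal vector field $w$ satisfies
\[
(w+\sigma w\sigma)(x_3)=w(x_3)+\sigma\big(w(x_3)+w(g)\big)\equiv0\pmod{\mathfrak p}.
\]
Now take $z=x_3^2\partial_2$. Since $\partial_2g\equiv x_1x_3^2\pmod{\mathfrak p^2}$, we have
\[
z'(x_3)=\sigma(x_3^2\,\partial_2g)\equiv x_1x_3^4+x_2x_3^6\pmod{\mathfrak p^2}.
\]
As $z(x_3)=0$, this gives $[z,z'](x_3)\equiv x_3^8\pmod{\mathfrak p}$. By Lemma~\ref{norm}, there is no free lift over $\kk$. A free lift over $\Z$ would give one by reduction modulo $2$.
\end{proof}

\begin{remark}
We leave three questions open. The first is whether Theorem~\ref{integral} holds for $d=2$. In that case, Theorem~\ref{main} excludes only the integral free lifts which co-act on series. The second is whether a lift which co-acts on series and has Hilbert series $h_d(t)$ must be isomorphic to $\HH_d$. The third concerns the sub-groups of $G_d$ which preserve the co-ordinate axes. Remark~\ref{naive} shows that the natural formula fails for them too. However, our proof of maximality uses the vector fields $x_i^r\partial_l$ with $i\neq l$, and it does not cover these sub-groups.
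\end{remark}

\end{document}
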